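\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\ov}{\overline}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The mean argument of Dirichlet $L$-functions]{A short proof of an explicit
bound for the mean argument of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short unconditional proof that the argument $S(t,\chi)$, averaged over
the non-principal characters modulo a large prime $q$, is less than $55$ in
absolute value for $|t|\le 1$. Hiary and Zhao obtained the bound $1075$ by making
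a proof of Selberg explicit. Our argument rests on one mollified second moment,
taken slightly to the left of the half-line, which we derive from the functional
equation. As a corollary, some $L$-function in the family has a non-trivial zero
of height less than $55\cdot\frac{2\pi}{\log q}$.
\end{abstract}

\maketitle

\section{Introduction}

The number of low-lying zeros of an $L$-function is governed by its argument on
the half-line. This paper concerns the mean of that argument in the family of
Dirichlet $L$-functions to a prime modulus.

Let $q$ be a large prime and $\chi$ a non-principal character modulo $q$. If $t$
is not the ordinate of a non-trivial zero of $L(s,\chi)$, put
\[
S(t,\chi)=-\frac1\pi\int_{1/2}^\infty \Im\frac{L'}{L}(\sigma+it,\chi)\md\sigma .
\]
At an ordinate, $S(t,\chi)$ is the mean of its two one-sided limits. For a
function $a(\chi)$ we write
\[
\E[a(\chi)]=\frac1{q-2}\sum_{\chi\ne\chi_0}a(\chi),\qquad
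\|a(\chi)\|=\E\big[|a(\chi)|^2\big]^{1/2}.
\]
Selberg \cite[Theorem 8]{Sel46} proved, with no unproved hypothesis, that
$\E[S(t,\chi)]=O(1)$ for $|t|\le q^{1/4-\varepsilon}$. Hiary and Zhao
\cite[Theorem 1]{HZ25} made his proof explicit and showed that
$|\E[S(t,\chi)]|<1075$ for $|t|\le1$ and all sufficiently large $q$. They deduced
that the lowest zero in the family has height less than $1075$ times the average
spacing $2\pi/\log q$. Under the generalized Riemann hypothesis, Hughes and
Rudnick \cite{HR03} had obtained $1/4+o(1)$ times the average spacing.

Our purpose is to give a simpler proof of the theorem of Hiary and Zhao. It also
yields a smaller constant. As in their work, the threshold $q_0$ is not computed.

\begin{theorem}\label{main}
Uniformly for $|t|\le1$, as $q\to\infty$ through primes,
\[
|\E[S(t,\chi)]|\le 54.32+o(1).
\]
In particular, $|\E[S(t,\chi)]|<55$ for $|t|\le 1$ and $q\ge q_0$.
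\end{theorem}

\begin{corollary}\label{lowest}
For every prime $q\ge q_0$ there is a non-principal $\chi$ modulo $q$ such that
$L(s,\chi)$ has a non-trivial zero $\beta+i\gamma$ with
$|\gamma|<55\cdot\frac{2\pi}{\log q}$.
\end{corollary}

The main ingredient is a weighted zero-density estimate. Set
\[
X=q^{1/12},\qquad \lambda=\log X,\qquad
W(y)=\begin{cases}\cos 2y,& |y|\le\pi/4,\\ 0,&\text{otherwise},\end{cases}
\]
and define
\[
Z(t,\chi)=\sum_\rho \cosh\!\big(2\lambda(\beta-\tfrac12)\big)\,
W\big(\lambda(\gamma-t)\big).
\]
This sum counts all the non-trivial zeros $\rho=\beta+i\gamma$ in a short window,
including those on the half-line. Zeros off the line receive exponentially large
weights.

\begin{theorem}\label{density}
Uniformly for real $t$,
\[
\|Z(t,\chi)\|\le 9.7+o\big((1+|t|)^{1/2}\big).
\]
\end{theorem}

From this we deduce that $S(t,\chi)$ is close in mean square to
\[
P(t,\chi)=\frac1\pi\Im\sum_{2\le n\le X^2}
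\frac{\Lambda_X(n)\chi(n)}{n^{1/2+it}\log n},\qquad
\Lambda_X(n)=\Lambda(n)\min\Big\{1,\,2-\frac{\log n}{\log X}\Big\}.
\]
Since $P(t,\chi)$ has mean $o(1)$, the following result implies
Theorem~\ref{main}.

\begin{theorem}[cf.\ {\cite[Theorem 7]{Sel46}}]\label{meansquare}
Uniformly for $|t|\le1$,
\[
\|S(t,\chi)-P(t,\chi)\|\le 54.32+o(1).
\]
\end{theorem}

The density estimate in \cite{Sel46,HZ25} sees only zeros to the right of the
half-line. The remaining zeros are handled by moving to an abscissa
$\sigma_{t,\chi}$ that depends on the zeros of $L(s,\chi)$. One then has to
estimate $L'/L$ at that abscissa, return to the half-line, bound moments of
$\sigma_{t,\chi}$, and control prime sums evaluated at $\sigma_{t,\chi}$. None of
these steps occurs here. We mollify on the line
$\sigma=\frac12-\frac1{\log q}$, so that a single application of Green's formula
bounds $Z(t,\chi)$. The explicit formula, integrated all the way to the half-line,
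then bounds $|S-P|$ by an average of $Z$. We use no zero-free region, and we
prove the required second moment instead of quoting it.

Several of the ideas have earlier sources. The form of Green's formula that we
use is due to Selberg \cite[Lemma 14]{Sel46}, and so is the explicit formula
\cite{Sel44}. The work closest to Theorem~\ref{density} is that of Conrey and
Soundararajan \cite[\S2]{CS02} on real zeros of quadratic $L$-functions. They
apply Selberg's lemma in a box that extends to the left of the half-line, and
they pair the zeros by the functional equation. We borrow both devices, as well
as the kernel in their approximate functional equation. Kowalski and Michel
\cite{KM00} and Heath-Brown and Michel \cite{HBM00} combined explicit formulas
with density estimates of Selberg's type to bound analytic ranks. Our mollifier
is a smooth version of the weights of Barban and Vehov \cite{BV68}, and its second
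moment is of the type computed by Iwaniec and Sarnak \cite{IS99}. The
contribution of this paper is to show that the one quantity $Z(t,\chi)$ can
replace the whole of the analysis of $\sigma_{t,\chi}$.

\subsection{Notation}
We write $s=\sigma+it$ and
\[
\ell=\log q=12\lambda,\qquad \alpha=1/\ell,\qquad \sigma_0=\tfrac12-\alpha,\qquad
\la t\ra=1+|t|.
\]
Unless we say otherwise, sums over $\rho=\beta+i\gamma$ run over the non-trivial
zeros of $L(s,\chi)$, with multiplicity. These zeros are permuted by
$\rho\mapsto1-\ov\rho$, which fixes $\gamma$ and changes the sign of
$\beta-\frac12$. The symbol $o(Y)$ denotes a quantity of modulus at most
$\varepsilon(q)Y$, where $\varepsilon(q)$ depends on $q$ alone and tends to $0$.
Implied constants are absolute unless a subscript indicates otherwise. We write
$d(n)$ for the divisor function and $[h,k]$ for the least common multiple.

\section{Proof of Corollary \ref{lowest}}

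Let $N(t,\chi)$ count the non-trivial zeros with $|\gamma|\le t$, those with
$|\gamma|=t$ having weight $\frac12$. For $0<t\le 1$ the Riemann--von Mangoldt
formula \cite[\S14.1]{MV07} gives
\[
N(t,\chi)=\frac t\pi\log\frac q\pi+S(t,\chi)+S(t,\ov\chi)+O(t).
\]
Take $t=54.5\cdot 2\pi/\ell$. By Theorem~\ref{main},
$\E[N(t,\chi)]\ge109-108.64+o(1)$, which is positive for large $q$. \qed

\section{Proof of the zero-density Theorem \ref{density}}

Put $\vartheta=0.495$. Fix a smooth, compactly supported function
$g:\mathbb R\to\mathbb R$ with
\[
g=1\ \text{on }[0,\tfrac13],\qquad g=0\ \text{on }[\vartheta,\infty),\qquad
-6.3\le g'\le0\ \text{on }[0,\infty).
\]
Such a function exists because $6.3(\vartheta-\frac13)>1$. Define
\[
\psi(s,\chi)=\sum_{h\ge1}\mu(h)\,g\Big(\frac{\log h}{\ell}\Big)\frac{\chi(h)}{h^s},
\qquad F(s,\chi)=L(s,\chi)\psi(s,\chi).
\]
The Dirichlet coefficients of $F-1$ vanish for $n\le q^{1/3}$ and are at most
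$d(n)$ in modulus. Hence
\begin{equation}\label{tail}
|F(s,\chi)-1|\le\zeta(2)^2q^{-(\sigma-2)/3}\qquad(\sigma\ge2).
\end{equation}
With $f(u)=e^ug(u)$ and $a_h=\mu(h)f(\log h/\ell)$, we have
$\psi(\sigma_0+it,\chi)=\sum_ha_h\chi(h)h^{-1/2-it}$. The $a_h$ are real and
bounded, and they vanish for $h>q^\vartheta$.

\subsection{The diagonal sum}
The main terms of the second moment will be values of
\[
D(w)=\zeta(1+2w)\sum_{h,k}\frac{a_ha_k(hk)^w}{[h,k]^{1+2w}} .
\]
We evaluate them by the Fourier method familiar from sieve theory.

\begin{lemma}[cf.\ {\cite[Lemma 4.1]{Pol14}}]\label{diagonal}
For $b=\pm1$,
\[
D(b\alpha)=\frac1{2b}\int_0^\infty\big(f'(u)-bf(u)\big)^2\md u+o(1).
\]
In particular, $D(-\alpha)\le o(1)$ and $-o(1)\le D(\alpha)\le 3.15\,e+o(1)$.
\end{lemma}

\begin{proof}
Fourier inversion applied to $e^{2u}f(u)$ gives
$f(u)=\int_{\mathbb R}\varphi(\tau)e^{-(2+i\tau)u}\md\tau$ with $\varphi$ rapidly
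decreasing. Put $z_j=2+i\tau_j$ for $j=1,2$, and
\[
w_1=\alpha(z_1+b),\qquad w_2=\alpha(z_2+b),\qquad w_3=\alpha(z_1+z_2).
\]
The double sum in $D(b\alpha)$ equals
$\iint\varphi(\tau_1)\varphi(\tau_2)K\md\tau_1\md\tau_2$, where
\[
K=\prod_p\big(1-p^{-1-w_1}-p^{-1-w_2}+p^{-1-w_3}\big).
\]
Since $\Re w_j\ge\alpha$, everything converges absolutely and
$|K|\le\zeta(1+\alpha)^3\ll\ell^3$. The region
$\max(|\tau_1|,|\tau_2|)>\sqrt\ell$ therefore contributes $o(\alpha)$.

In the remaining region the $w_j$ tend to $0$ uniformly. The Euler factors of
$K\zeta(1+w_1)\zeta(1+w_2)/\zeta(1+w_3)$ are $1+O(p^{-2})$, and each tends to $1$.
Thus $K=(1+o(1))w_1w_2/w_3$ there, and the double sum is
\[
\alpha\iint_{\mathbb R^2}\varphi(\tau_1)\varphi(\tau_2)
\frac{(z_1+b)(z_2+b)}{z_1+z_2}\md\tau_1\md\tau_2+o(\alpha).
\]
On writing $(z_1+z_2)^{-1}=\int_0^\infty e^{-(z_1+z_2)u}\md u$, we see that this
integral equals $\int_0^\infty(bf-f')^2\md u$. The formula follows because
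$\zeta(1+2b\alpha)\sim1/(2b\alpha)$. Finally,
\[
\int_0^\infty(f'-f)^2\md u=\int_0^\vartheta e^{2u}g'(u)^2\md u
\le 6.3\,e\int_0^\vartheta|g'(u)|\md u=6.3\,e. \qedhere
\]
\end{proof}

\subsection{The mollified second moment}

\begin{lemma}\label{moment}
Uniformly for real $t$, we have
$\|F(\sigma_0+it,\chi)\|\le8+o(\la t\ra^{1/2})$.
\end{lemma}

\begin{proof}
Fix $\mf a\in\{0,1\}$, and let $\E_{\mf a}$ denote the mean over the
non-principal characters with $\chi(-1)=(-1)^{\mf a}$. Put
\begin{align*}
Q(w)&=\E_{\mf a}\big[L(\tfrac12+w+it,\chi)L(\tfrac12+w-it,\ov\chi)\,
|\psi(\sigma_0+it,\chi)|^2\big],\\
G(w)&=\Big(\frac q\pi\Big)^w\,\Gamma\Big(\frac{\frac12+\mf a+w+it}2\Big)
\Gamma\Big(\frac{\frac12+\mf a+w-it}2\Big),\qquad
\kappa(w)=\frac{G(w)}{G(-\alpha)}\cdot\frac{2w}{w^2-\alpha^2}.
\end{align*}
Then $Q(-\alpha)=\E_{\mf a}[|F(\sigma_0+it,\chi)|^2]$, so it suffices to prove
$Q(-\alpha)\le64+o(\la t\ra)$.

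The root numbers of $\chi$ and $\ov\chi$ have product $1$. By the functional
equation, $GQ$ is therefore entire and even. Thus $Q\kappa$ is odd, and its only
singularities are at $w=\pm\alpha$, each with residue $Q(-\alpha)$. It decays
exponentially in vertical strips, so with $c=0.501$ we have
\begin{equation}\label{afe}
Q(-\alpha)=\frac1{2\pi i}\int_{(c)}Q(w)\kappa(w)\md w .
\end{equation}

We first estimate $\kappa$ at $w=u+iv$ with $u\in\{c,-\frac14\}$. Let
$y=\max(0,|v|-|t|)$. Stirling's formula gives
\[
\frac{G(w)}{G(-\alpha)}\ll q^u\,
\frac{(\la t+v\ra\la t-v\ra)^{(u+\mf a-1/2)/2}}{\la t\ra^{\mf a-1/2-\alpha}}\,
e^{-\pi y/2}\ll q^u\la t\ra^{2/3}e^{-y}.
\]
For the last step, bound the numerator by $1$ if $\mf a=0$ and $u=-\frac14$, and
use $\la t\pm v\ra\ll\la t\ra\la y\ra$ in the other cases. It follows that
\begin{equation}\label{kappa}
\int_{\mathbb R}\la v\ra^{1/3}|\kappa(u+iv)|\md v\ll q^u\la t\ra .
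\end{equation}

On the line $\Re w=c$ the Dirichlet series converge absolutely, and
\[
Q(w)=\sum_{m,n}b_mb_n\Big(\frac nm\Big)^{it}\E_{\mf a}[\chi(m)\ov\chi(n)],\qquad
b_m=m^{-1/2-w}\sum_{h\mid m}a_hh^w .
\]
Here $\sum_mb_m^2=D(w)$, and the divisor bound gives
$b_m\ll q^{\vartheta c}m^{-1-\delta}$ with $\delta=0.0005$. By orthogonality,
$\E_{\mf a}[\chi(m)\ov\chi(n)]=\mathbf 1_{m=n}+O(1/q)$ unless
$m\equiv\pm n\pmod q$ and $\max(m,n)>q/2$. The sum of $(mn)^{-1-\delta}$ over
these exceptional pairs is $O(1/q)$, as one sees by summing first over the larger
variable. Hence
\[
Q(w)=D(w)+O(q^{2\vartheta c-1})\qquad(\Re w=c).
\]
By \eqref{kappa}, the error term contributes
$O(q^{(1+2\vartheta)c-1}\la t\ra)=o(\la t\ra)$ to \eqref{afe}, since
$(1+2\vartheta)c<0.997$.

We move the integral of $D\kappa$ to the line $\Re w=-\frac14$. The pole of $D$
at $0$ is cancelled by the zero of $\kappa$, so the only residues come from
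$w=\pm\alpha$. On the new line, the convexity bound for $\zeta$ gives
\[
D(w)\ll|\zeta(\tfrac12+2iv)|\sum_{h,k\le q^\vartheta}\frac{(hk)^{1/4}}{[h,k]}
\ll\la v\ra^{1/3}q^{\vartheta/2}\ell^3 .
\]
By \eqref{kappa}, the new integral is
$O(q^{\vartheta/2-1/4}\ell^3\la t\ra)=o(\la t\ra)$. We conclude that
\[
Q(-\alpha)=D(-\alpha)+\frac{G(\alpha)}{G(-\alpha)}D(\alpha)+o(\la t\ra).
\]
The standard bound for $\Gamma'/\Gamma$ shows that
\[
G(\alpha)/G(-\alpha)=e^2\exp\big(O(\alpha\log(2+|t|))\big)=e^2+o(\la t\ra).
\]
Lemma~\ref{diagonal} now gives $Q(-\alpha)\le3.15\,e^3+o(\la t\ra)$, and
$3.15\,e^3<64$.
\end{proof}

The bound on this one line propagates to the right, with exponential decay.

\begin{lemma}\label{decay}
Uniformly for $\sigma\ge\sigma_0$,
\[
\|F(s,\chi)-1\|\le\big(9+o(|s|^{1/2})\big)q^{-(\sigma-\sigma_0)/3}.
\]
\end{lemma}

\begin{proof}
The function $V(s)=\|q^{(s-\sigma_0)/3}(F(s,\chi)-1)\|$ is the Euclidean norm of a
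holomorphic vector, so it is continuous and subharmonic. By \eqref{tail} and the
convexity bound for $L(s,\chi)$, we have $V(s)\ll_q|s|^{1/2}$ for
$\sigma\ge\sigma_0$. In this half-plane $\Re\sqrt s$ is harmonic and
$\Re\sqrt s\asymp|s|^{1/2}\gg\la t\ra^{1/2}$. Lemma~\ref{moment} therefore
provides a positive $\eta=\eta(q)\to0$ such that
\[
V(s)-9-\eta\,\Re\sqrt s\le0\qquad(\sigma=\sigma_0).
\]
By the Phragm\'en--Lindel\"of principle \cite[\S2.3]{Ran95}, a subharmonic
function on a half-plane that is at most $O(|s|^{1/2})$, and is non-positive on
the boundary, is non-positive throughout. So the last inequality holds for all
$\sigma\ge\sigma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{density}}
Write $z=x+iy$ and $H(z)=F(\sigma_0+it+z/\lambda,\chi)$. The function
$\Phi(z)=\sinh 2x\cos2y$ is harmonic and positive in the half-strip
$\Omega=\{x>0,\ |y|<\pi/4\}$, and it vanishes on the boundary. Green's formula for
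$\Phi$ and $\log|H|$ gives Selberg's identity
\begin{equation}\label{green}
\pi\sum_{\substack{z\in\Omega\\H(z)=0}}\Phi(z)
=\int_{\mathbb R}W(y)\log|H(iy)|\md y
+\sum_\pm\int_0^\infty\sinh(2x)\log\big|H\big(x\pm\tfrac{\pi i}4\big)\big|\md x .
\end{equation}
There is no contribution from infinity. Indeed, \eqref{tail} shows that $\log|H|$
and its gradient are $O_q(e^{-4x})$ for large $x$, while $\Phi$ and its gradient
are $O(e^{2x})$. Zeros on the boundary are avoided by small arcs, whose
contribution tends to $0$ because $\Phi$ vanishes at their centres.

A zero $\rho$ of $L(s,\chi)$ gives a zero of $H$ with
$2x=2\lambda(\beta-\frac12)+\frac16$ and $y=\lambda(\gamma-t)$. We discard the
zeros of $\psi$, and we insert the zeros $\rho$ with $x\le0$, whose terms are
non-positive. The sum in \eqref{green} is then seen to be at least
\[
\sum_\rho\sinh\!\big(2\lambda(\beta-\tfrac12)+\tfrac16\big)\,
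W\big(\lambda(\gamma-t)\big)=\sinh(\tfrac16)\,Z(t,\chi),
\]
where the equality follows from the symmetry $\rho\mapsto1-\ov\rho$.

On the right of \eqref{green} we use $\log|H|\le\log8-1+|H|/8$ in the first
integral, and $\log|H|\le|H-1|$ in the other two. We then take norms by
Minkowski's inequality and apply Lemmas~\ref{moment} and~\ref{decay}. Since
$\int W=1$ and $q^{-(\sigma-\sigma_0)/3}=e^{-4x}$, the result is
\begin{align*}
\pi\sinh(\tfrac16)\,\|Z(t,\chi)\|
&\le\log8+18\int_0^\infty\sinh(2x)e^{-4x}\md x+o(\la t\ra^{1/2})\\
&=\log8+3+o(\la t\ra^{1/2}).
\end{align*}
As $\log 8+3<5.08$ and $\pi\sinh\frac16>0.526$, the theorem follows. \qed

\section{Approximating $S(t,\chi)$ by a Dirichlet polynomial}

In this section we work with a single character.

\begin{proposition}\label{pointwise}
Uniformly for non-principal $\chi$ and real $t$,
\[
|S(t,\chi)-P(t,\chi)|\le\frac{5.6}\pi\int_{\mathbb R}
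\frac{Z(t+v/\lambda,\chi)}{1+v^2}\md v+o(1).
\]
\end{proposition}

\begin{proof}
Suppose first that $t$ is not the ordinate of a non-trivial zero. For
$\sigma\ge\frac12$ we have Selberg's explicit formula
\[
-\frac{L'}L(s,\chi)=\sum_{n\le X^2}\frac{\Lambda_X(n)\chi(n)}{n^s}
-\frac1\lambda\sum_{\rho}\frac{X^{\rho-s}-X^{2(\rho-s)}}{(s-\rho)^2},
\]
in which the last sum includes the trivial zeros. It is obtained by evaluating
\[
\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s+w,\chi)\,\frac{X^{2w}-X^w}{\lambda w^2}\md w
\]
once term by term and once by moving the contour to the left, just as for
$\zeta$ in \cite[Theorem 14.20]{Tit86}. We integrate the imaginary part over
$\sigma\ge\frac12$. Termwise integration is justified by the convergence of
$\sum(t-\gamma)^{-2}$ over the non-trivial zeros. The trivial zeros contribute
$O(X^{-1/2})$, and we obtain
\begin{equation}\label{exact}
\pi\big(P(t,\chi)-S(t,\chi)\big)
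=\sum_\rho J\big(\lambda(\tfrac12-\beta),\lambda(t-\gamma)\big)+o(1),
\end{equation}
where, for $y\ne0$,
\[
J(x,y)=\int_x^\infty\Im\frac{e^{-z}-e^{-2z}}{z^2}\md\xi,\qquad z=\xi+iy .
\]

We need two bounds for $J$. Since $|z|\ge|y|$,
\[
y^2|J(x,y)|\le e^{-x}+\tfrac12e^{-2x}.
\]
Next, $(e^{-z}-e^{-2z})/z^2=\int_1^2e^{-rz}z^{-1}\md r$, and
\[
\Big|\Im\frac{e^{-rz}}z\Big|=e^{-r\xi}\,\frac{|y\cos ry+\xi\sin ry|}{\xi^2+y^2}
\le e^{-r\xi}\Big(\frac{|y|}{\xi^2+y^2}+\frac r2\Big).
\]
Integrating over $\xi\ge x$ and $1\le r\le2$ gives
\[
|J(x,y)|\le\big(\pi+\tfrac12\big)\int_1^2e^{-rx}\md r .
\]
We average each bound over $\pm x$ and use $\cosh rx\le\cosh2x$ for
$1\le r\le 2$. As $\frac32+\frac98(\pi+\frac12)<5.6$, the two bounds combine to
give
\[
\frac{|J(x,y)|+|J(-x,y)|}2\le\frac{5.6\cosh2x}{9/8+y^2}.
\]
By \eqref{exact} and the symmetry $\rho\mapsto1-\ov\rho$,
\begin{equation}\label{lorentz}
|S(t,\chi)-P(t,\chi)|\le\frac{5.6}\pi\sum_\rho
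\frac{\cosh(2\lambda(\beta-\frac12))}{9/8+\lambda^2(\gamma-t)^2}+o(1).
\end{equation}
Both this sum and $P(t,\chi)$ are continuous in $t$. Taking one-sided limits
therefore shows that \eqref{lorentz} also holds when $t$ is an ordinate.

Finally, $W$ is an even probability density with variance
$\frac{\pi^2}{16}-\frac12<\frac18$. Jensen's inequality for the convex function
$r\mapsto1/r$ gives
\[
\frac1{9/8+y^2}\le\int_{\mathbb R}\frac{W(u)}{1+(y-u)^2}\md u
=\int_{\mathbb R}\frac{W(y-v)}{1+v^2}\md v .
\]
Inserting this into \eqref{lorentz} with $y=\lambda(\gamma-t)$ proves the
proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{meansquare}}

\subsection{Proof of Theorem \ref{meansquare}}
For $|t|\le1$ and large $q$ we have $\la t+v/\lambda\ra\le 2\la v\ra$. By
Proposition~\ref{pointwise}, Minkowski's inequality and Theorem~\ref{density},
\[
\|S(t,\chi)-P(t,\chi)\|\le\frac{5.6}\pi\int_{\mathbb R}
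\frac{9.7+o(\la v\ra^{1/2})}{1+v^2}\md v+o(1)=54.32+o(1).
\]
This is the assertion. \qed

\subsection{Proof of Theorem \ref{main}}
For $2\le n\le X^2=q^{1/6}$, orthogonality gives $\E[\chi(n)]=-1/(q-2)$. Hence
$\E[P(t,\chi)]\ll X/q$. By the Cauchy--Schwarz inequality and
Theorem~\ref{meansquare},
\[
|\E[S(t,\chi)]|\le|\E[P(t,\chi)]|+\|S(t,\chi)-P(t,\chi)\|\le54.32+o(1),
\]
uniformly for $|t|\le1$. \qed

\end{document}
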